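\documentclass[nofootinbib,prd]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Macroscopic traversable wormholes sustained by gravitons alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that one loop graviton fluctuations, with no matter field, sustain a static traversable wormhole of arbitrarily large radius in four dimensional Einstein gravity with a negative cosmological constant. The throat is a smooth $\mathbb{Z}_2$ quotient of $AdS_2\times\Sigma$, where $\Sigma$ is a closed hyperbolic surface. The energy that holds it open needs no renormalization and is given exactly by a sum over closed geodesics in which every term is negative. All components of the effective Einstein equations are solved to leading order by matched expansions. The length of the throat lies at a stable minimum of the energy.
\end{abstract}
\maketitle

\section{Introduction}

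A traversable wormhole needs a source that violates the null energy condition \cite{MT}. Vacuum fluctuations can do this, so one may ask whether a wormhole can generate its own support. Hochberg, Popov and Sushkov \cite{HPS} and Khusnutdinov and Sushkov \cite{KS} studied the question for scalar fields. Garattini \cite{Ga} conjectured that the fluctuations of the metric itself are enough. He equated the classical energy of a prescribed wormhole to minus its one loop graviton energy and found a throat radius of $1.16\,l_p$ or $0.45\,l_p$, depending on the renormalization point. That calculation, like its extensions \cite{GL}, uses the WKB approximation and imposes only the integrated energy equation. Moreover, a throat of Planck size lies outside the range of the loop expansion.

Controlled solutions have since been found with other sources. Gao, Jafferis and Wall \cite{GJW} and Maldacena and Qi \cite{MQ} couple two boundaries directly; see Ref.~\cite{BEFN} for a four dimensional version. Maldacena, Milekhin and Popov \cite{MMP} obtain a long-lived four dimensional wormhole from charged massless fermions in a large magnetic flux. Closest to our work, Fu, Grado-White and Marolf \cite{FGM} showed that a scalar field can make a $\mathbb{Z}_2$ quotient of a black hole traversable for a finite time. They found indications that the extremal limit is eternally traversable, and they named linearized gravitons as a case to be studied. Their mechanism has been extended to fermions and massive vectors \cite{MM,AT}. For matter fields, the sign of the effect can be selected by choosing periodic or antiperiodic boundary conditions. The metric must be single valued, so gravitons allow no such choice. To our knowledge, no controlled wormhole solution supported only by gravitons has been given.

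We construct one here, taking the quotient from Ref.~\cite{FGM} and the matching method from Ref.~\cite{MMP}. Let $\Lambda=-1/a^2$. Take any closed non-orientable surface of curvature $-1$, and let $\gamma\geq2$ be the genus of its orientable double cover. We find that the gravitons supply the dimensionless energy
\begin{equation}
E=-\frac{\nu}{2\pi}\sum_{c}\ \sum_{k=1,3,5,\dots}\frac{K_1(\nu k\ell_c)}{k\cosh(k\ell_c/2)}<0,\qquad \nu=\sqrt{5/2}.
\label{main1}
\end{equation}
Here $K_1$ is the modified Bessel function, and $c$ runs over the unoriented primitive closed geodesics along which orientation is reversed, with lengths $\ell_c$. For $a\gg l_p$ this energy sustains a static wormhole whose throat radius, crossing time and binding energy are
\begin{equation}
r_t\simeq a,\qquad t_*\simeq\frac{\pi(\gamma-1)a^3}{G|E|},\qquad M_0-M\simeq\frac{GE^2}{2(\gamma-1)a^3}.
\label{main2}
\end{equation}
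The quantum fluctuations of its length are small when $|E|\gg1$, and we exhibit surfaces with arbitrarily large $|E|$. Equation (\ref{main1}) is exact at one loop. Equation (\ref{main2}) is the leading term of a matched asymptotic expansion, as in Ref.~\cite{MMP}.

Section \ref{s2} defines the effective Einstein equations and section \ref{s3} introduces the geometry. Section \ref{s4} studies the spin two operator and section \ref{s5} computes $E$. We solve the equations in section \ref{s6}, discuss stability and accuracy in section \ref{s7}, and conclude in section \ref{s8}. We set $\hbar=c=1$, so that $G=l_p^2$.

\section{The effective Einstein equations}
\label{s2}

With no matter present, the one loop equations are
\begin{equation}
G_{\mu\nu}+\Lambda g_{\mu\nu}=8\pi G\,T_{\mu\nu},\qquad
\delta\Gamma_1=-\frac12\int d^4X\sqrt g\;T^{\mu\nu}\delta g_{\mu\nu},
\label{see}
\end{equation}
where $\Gamma_1$ is the Euclidean one loop effective action. This $T_{\mu\nu}$ is the covariant form, with ghosts included, of the averaged second order Einstein tensor used in Ref.~\cite{Ga}. It is conserved because $\Gamma_1$ is invariant under diffeomorphisms of the background.

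On a background with $R_{\mu\nu}=\Lambda g_{\mu\nu}$, and in the de Donder gauge \cite{CD},
\begin{equation}
\Gamma_1=\tfrac12\ln{\det}'D_2-\ln\det D_1,\qquad D_s=\Delta_L-2\Lambda .
\label{det}
\end{equation}
The Lichnerowicz operator $\Delta_L$ acts on all symmetric tensors for $s=2$ and on one-forms for $s=1$. The prime omits zero modes, which are treated as collective coordinates in section \ref{s7}.

We use two standard facts. First, up to terms removable by a field redefinition, the divergences of $\Gamma_1$ are absorbed in $G$, $\Lambda$ and the Gauss--Bonnet term \cite{CD}. Second, a change of gauge alters $\Gamma_1$ by terms proportional to the classical field equations, so its value on a classical solution is gauge independent \cite{KTT}.

The expansion parameter is
\begin{equation}
\eta=G/a^2\ll1 .
\end{equation}
To first order in $\eta$, the source in Eq.~(\ref{see}) is evaluated on the classical background.

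\section{The traversable wormhole metric}
\label{s3}

Let $\Sigma$ be a closed orientable surface of genus $\gamma$ with a metric $q$ of curvature $-1$. Its area is $4\pi(\gamma-1)$. Let $\sigma$ be an isometric involution of $\Sigma$ that reverses orientation and has no fixed point. Every closed non-orientable hyperbolic surface has the form $\Sigma/\sigma$.

The classical equations have the Kottler solution
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2q,\qquad f=\frac{r^2}{3a^2}-1-\frac{2m}{r},
\label{kot}
\end{equation}
with mass $M=(\gamma-1)m/G$. It is an extremal black hole for $m=m_0=-a/3$. We need a slightly smaller mass,
\begin{equation}
m=m_0-\tfrac12a\varepsilon^2,\qquad f=\frac{(r-a)^2(r+2a)}{3a^2r}+\frac{\varepsilon^2a}{r},\qquad 0<\varepsilon\ll1,
\label{feps}
\end{equation}
for which there is no horizon. Only the region $r\gtrsim a$ will be used.

Let $ax$ be the proper radial distance. Solving $(dr/dx)^2=a^2f$ for $\varepsilon\cosh x\ll1$ gives
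\begin{equation}
\frac ra=1+\varepsilon\sinh x-\varepsilon^2\left(\tfrac13\sinh^2x+\tfrac16\right)+\dots,\qquad
\sqrt f=\varepsilon\cosh x\left(1-\tfrac23\varepsilon\sinh x+\dots\right).
\label{outer}
\end{equation}
With $\tau=\varepsilon t/a$, the limit $\varepsilon\to0$ is the exact vacuum solution $AdS_2\times\Sigma$,
\begin{equation}
\bar g=a^2(\hat g+q),\qquad \hat g=-\cosh^2x\,d\tau^2+dx^2 .
\label{throat}
\end{equation}
We take as the throat the quotient of (\ref{throat}) by
\begin{equation}
J:(\tau,x,y)\mapsto(\tau,-x,\sigma y),\qquad y\in\Sigma .
\end{equation}
The quotient is smooth, static and orientable, and $x\geq0$ is a fundamental domain. Quotients of this kind are known as geons \cite{LMM}.

On the double cover the geometry we seek is an ordinary wormhole, with two copies of (\ref{kot}) joined at $x=0$. In the quotient the two mouths open into the same asymptotic region. A radial light ray that enters at $y$ leaves at $\sigma y$. Its lift joins the two different boundaries of the cover, so it cannot be deformed into the boundary. This is the definition of traversability in Ref.~\cite{FGM}, and it is forbidden classically by topological censorship \cite{GSWW}.

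The required radius behaves as $r/a\simeq1+\varepsilon|\sinh x|$. We must show that the gravitons produce this change of slope smoothly and with $\varepsilon>0$.

\section{The spin 2 operator on the throat}
\label{s4}

In this section and the next, the operators are written in units $a=1$. Setting $\theta=i\tau$ turns the cover (\ref{throat}) into $H^2\times\Sigma$. Complexified tensors split into parallel line bundles, labelled by their spins $(j,j')$ under rotations of the two factors:
\begin{align}
\text{one-forms:}&\quad(\pm1,0),\ (0,\pm1),\nonumber\\
\text{symmetric tensors:}&\quad(\pm2,0),\ (0,\pm2),\ (\pm1,\pm1),\ (0,0),\ (0,0).
\label{split}
\end{align}
The signs in $(\pm1,\pm1)$ are independent, and the two scalars multiply $\hat g$ and $q$. Both $D_1$ and $D_2$ are diagonal in this decomposition, and equal
\begin{equation}
D=\Delta^H_j+\Delta^\Sigma_{j'}+2,\qquad \Delta_j=-\nabla^2-j^2 .
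\end{equation}

The spectra of the two factors are known \cite{CH}. On $H^2$, the operator $\Delta^H_j$ has continuous spectrum $[\frac14,\infty)$. It also has the eigenvalue $0$ for $|j|=1,2$ and the eigenvalue $-2$ for $|j|=2$. On $\Sigma$, the operator $\Delta^\Sigma_{j'}$ is non-negative except on the $6\gamma-6$ transverse traceless tensors, where it equals $-2$. We call these tensors the moduli.

Each harmonic on $\Sigma$ therefore gives a field on $H^2$ with squared mass $\mu^2=\Delta^\Sigma_{j'}+2$. The moduli have $\mu^2=0$ and all other fields have $\mu^2\geq2$. The Green function of such a field decays with the distance $d$ as $e^{-\Delta d}$, where
\begin{equation}
\Delta=\tfrac12+\sqrt{\tfrac14+\mu^2}\ \geq1 .
\label{dim}
\end{equation}
Appendix \ref{aC} shows that this decaying behaviour is the one selected by the exterior region.

Zero is an isolated point of the spectrum of $D_2$. The zero modes have spins $(\pm2,0)$ and are constant on $\Sigma$. They are the Schwarzian modes of the throat \cite{KMRRT}. Omitting them changes the decay in that sector only to $d\,e^{-2d}$.

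On the quotient, each Green function is the sum of a direct term and an image term evaluated at $(X,JX')$. Accordingly
\begin{equation}
T_{\mu\nu}=T^{\rm dir}_{\mu\nu}+T^{\rm im}_{\mu\nu},
\end{equation}
and the two parts are separately conserved.

The direct part is the stress tensor of the cover and contains all the renormalization. It is invariant under the isometries of $AdS_2$. Hence $T^{\rm dir}_{ab}\propto\hat g_{ab}$ and $T^{\rm dir}_{aA}=0$, where $a,b$ refer to $AdS_2$ and $A,B$ to $\Sigma$.

The image part is smooth and finite, because $J$ has no fixed point. It is static and invariant under time reversal. The points $x$ and $-x$ are a distance $2|x|$ apart, so Eq.~(\ref{dim}) gives, in an orthonormal frame,
\begin{equation}
T^{\rm im}_{\mu\nu}=O(e^{-2|x|}).
\label{decay}
\end{equation}

\section{One loop energy of the gravitons}
\label{s5}

Let $\mathcal K_s(u;X,X')$ be the heat kernel of $D_s$ on the cover. The image part of Eq.~(\ref{det}) is
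\begin{equation}
\Gamma_1^{\rm im}=-\frac12\int_0^\infty\frac{du}{u}\int_{x\geq0}d^4X\sqrt{\bar g}\,
\Big[{\rm tr}\,J\mathcal K_2(u;X,JX)-2\,{\rm tr}\,J\mathcal K_1(u;X,JX)\Big]\equiv E\int d\theta .
\label{gim}
\end{equation}

The traces can be evaluated exactly. The heat kernels preserve each bundle in (\ref{split}). The map $J$ reverses the orientation of both factors, so it sends $(j,j')$ to $(-j,-j')$. Only bundles with $j=j'=0$ can therefore contribute to a trace. The ghosts have no such bundle, and the zero modes do not lie in one. What remains is the pair of scalars in (\ref{split}), on which $J$ acts with sign $+1$. The bracket in Eq.~(\ref{gim}) thus equals
\begin{equation}
2e^{-2u}\,P_u(\cosh2x)\,p_u(y,\sigma y).
\end{equation}
Here $P_u(\cosh d)$ is the scalar heat kernel of $H^2$ and $p_u$ is that of $\Sigma$.

The Selberg transform of $P_u$ is \cite{Iw}
\begin{equation}
\int_{-\infty}^{\infty}dv\,P_u(\cosh L+2v^2)=\tfrac12g_u(L),\qquad g_u(L)=\frac{e^{-u/4-L^2/4u}}{\sqrt{4\pi u}} .
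\label{abel}
\end{equation}
Taking $L=0$ and $v=\sinh x$ gives $\int_0^\infty dx\cosh x\,P_u(\cosh2x)=g_u(0)/4$. Therefore
\begin{equation}
E=-\frac1{8\sqrt\pi}\int_0^\infty\frac{du}{u^{3/2}}\,e^{-9u/4}Z(u),\qquad Z(u)=\int_\Sigma d^2y\sqrt q\;p_u(y,\sigma y).
\label{Eheat}
\end{equation}
The function $Z$ tends to $1$ as $u\to\infty$. It vanishes exponentially as $u\to0$, since $\sigma$ has no fixed point. The integral therefore converges without regularization. The scalar heat kernel is strictly positive, so \emph{$E<0$ for every $\Sigma$ and every $\sigma$}. Appendix \ref{aA} turns Eq.~(\ref{Eheat}) into the sum (\ref{main1}). Appendix \ref{aB} checks it by adding up the zero point energies of the physical gravitons.

We next relate $E$ to the source. Restore $a$, and let $\rho$, $p$ and $p_\perp$ be the averages over $\Sigma$ of the energy density, radial pressure and mean tangential pressure of $T^{\rm im}_{\mu\nu}$. They are even functions of $x$. Multiply $\bar g_{\theta\theta}$ by a constant $b^2$. This only rescales $\theta$, so $\Gamma_1^{\rm im}$ per unit $\theta$ becomes $bE$. Differentiating at $b=1$ and using Eq.~(\ref{see}), we obtain
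\begin{equation}
E=4\pi(\gamma-1)a^4\int_0^\infty dx\,\rho\cosh x .
\label{kill}
\end{equation}
The integral converges, and surface terms vanish, by Eq.~(\ref{decay}). Thus $E$ is the Killing energy of the image source with respect to $\tau$. It is computed from $\Gamma_1$ on classical solutions, so it is gauge independent although $T_{\mu\nu}$ is not.

The energy can be made as large as we wish. Take a hyperbolic sphere with $N\geq3$ geodesic boundaries of length $2\ell$, and identify opposite points on each boundary. The resulting surface has $N$ orientation reversing geodesics of length $\ell$, and $\gamma=N-1$. All terms in Eq.~(\ref{main1}) have the same sign, so
\begin{equation}
|E|\geq\frac{N\nu}{2\pi}\sum_{k\ {\rm odd}}\frac{K_1(\nu k\ell)}{k\cosh(k\ell/2)}\ \simeq\ \frac{\pi N}{16\,\ell}\quad(\ell\to0).
\label{large}
\end{equation}
The last step uses $zK_1(z)\uparrow1$ as $z\to0$ and $\sum_{k\,\rm odd}k^{-2}=\pi^2/8$. Hence $|E|\to\infty$ either when $N\to\infty$ at fixed $\ell$, or when $\ell\to0$ at fixed $N$.

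\section{The self-consistent solution}
\label{s6}

The linearized Einstein operator on (\ref{throat}) respects the harmonic decomposition on $\Sigma$. We first solve for the homogeneous part of the metric, which responds to the averages of $T_{ab}$ and $T^A{}_A$. We then solve for the remainder and match to the exterior.

\subsection{The homogeneous part}

Write
\begin{equation}
ds^2=a^2\left[-(1+n)^2\cosh^2x\,d\tau^2+dx^2+(1+\phi)^2q\right],
\end{equation}
where $n(x)$ and $\phi(x)$ must be even in order to descend to the quotient. Put $\kappa=4\pi Ga^2$. For the image source, the time, radial and tangential equations read
\begin{align}
\phi''-\phi&=-\kappa\rho,\label{tt}\\
\tanh x\,\phi'-\phi&=\kappa p,\label{xx}\\
n''+2\tanh x\,n'+\phi''+\tanh x\,\phi'&=2\kappa p_\perp .\label{AA}
\end{align}
The conservation law is $(p\cosh x)'=-\rho\sinh x$. Together with Eq.~(\ref{decay}), it gives $p\cosh x=\int_x^\infty ds\,\rho\sinh s$. Direct substitution then shows that
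\begin{equation}
\phi(x)=-\kappa\left[\cosh x\int_x^\infty ds\,\rho(s)\sinh s+\sinh x\int_0^xds\,\rho(s)\cosh s\right]
\label{phi}
\end{equation}
solves both (\ref{tt}) and (\ref{xx}). This function is smooth and even. It is the only even solution, because the source-free solutions of Eq.~(\ref{xx}) are multiples of $\sinh x$.

For large $x$, Eqs.~(\ref{phi}), (\ref{decay}) and (\ref{kill}) give $\phi=\varepsilon\sinh x+O(\eta e^{-2x})$, with
\begin{equation}
\boxed{\ \frac{(\gamma-1)a^2}{G}\,\varepsilon=-E\ }
\label{self}
\end{equation}
This is our self-consistency equation. Since $E<0$, we have $\varepsilon>0$ and the area grows away from the throat in both directions.

The even solution of Eq.~(\ref{AA}) is given by
\begin{equation}
n'=\frac1{\cosh^2x}\int_0^xds\,\cosh^2s\,\left(2\kappa p_\perp-\phi''-\tanh s\,\phi'\right).
\end{equation}
It follows that $n=-\frac23\varepsilon\sinh x+O(\eta)$ for large $x$.

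The direct source obeys the same three equations with constant coefficients $\rho^{\rm dir}=-p^{\rm dir}$ and $p_\perp^{\rm dir}$. It adds
\begin{equation}
\phi^{\rm dir}=\kappa\rho^{\rm dir},\qquad n^{\rm dir}=\kappa p_\perp^{\rm dir}\,x\tanh x .
\end{equation}
These are relative shifts of order $\eta$ in the radii of $\Sigma$ and $AdS_2$. They contain no $\sinh x$ term. The renormalized part of the source therefore does not enter Eq.~(\ref{self}).

\subsection{The remaining components}

Let $T^\perp_{\mu\nu}$ be the total source minus its homogeneous part. It is bounded, conserved, static and $J$ invariant. In the de Donder gauge, the trace reversed metric correction $k_{\mu\nu}$ satisfies
\begin{equation}
D_2k_{\mu\nu}=16\pi G\,T^\perp_{\mu\nu},\qquad\nabla^\mu k_{\mu\nu}=0 .
\label{inh}
\end{equation}
The zero modes of $D_2$ are homogeneous and do not occur here.

Consider first all harmonics other than the moduli. They have $\Delta\geq2$, so the Green function decays at least as $e^{-2d}$, whereas the area of a disc in $H^2$ grows as $e^d$. The Green function is therefore integrable. It produces a unique bounded solution, of order $\eta$, which inherits the symmetries of the source.

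Divergence commutes with $\Delta_L$ on an Einstein space, so conservation implies $D_1(\nabla\cdot k)=0$. All components of $D_1$ have $\Delta\geq2$, so this equation has no nonzero bounded solution. The gauge condition follows.

For a modulus $k_{AB}=a^2\psi(x)Q_{AB}$, the gauge condition holds identically. The equation becomes $-(\cosh x\,\psi')'=S(x)\cosh x$, where $S=O(\eta)$ is bounded and even. Its even solution is
\begin{equation}
\psi'=-\frac1{\cosh x}\int_0^xds\,S(s)\cosh s=O(\eta).
\end{equation}
The additive constant in $\psi$ is fixed by the metric at infinity. The throat ends at $x\sim\ln(1/\varepsilon)$, so the moduli drift by only $O(\eta\ln\varepsilon)$ along it.

Every component of Eq.~(\ref{see}) is now solved in the throat to first order in $\eta$.

\subsection{Matching to the exterior}

In the overlap region $1\ll e^x\ll1/\varepsilon$, the image source is negligible. By Birkhoff's theorem the homogeneous solution must continue as a Kottler metric. The growing terms found above,
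\begin{equation}
\phi=\varepsilon\sinh x,\qquad n=-\tfrac23\varepsilon\sinh x,
\end{equation}
agree with Eq.~(\ref{outer}) for $\tau=\varepsilon t/a$. The exterior is therefore (\ref{kot}) and (\ref{feps}), with $\varepsilon$ given by Eq.~(\ref{self}). Once $a$, $\Sigma$ and $\sigma$ are chosen, no free parameter remains.

The other terms of order $\eta$ must also be continued outward. The exterior has the single length scale $a$. We make the usual matching assumption that its renormalized vacuum polarization is $O(a^{-4})$, respects the anti-de Sitter falloff and joins on to $T^{\rm dir}_{\mu\nu}$ as $r\to a$. Its detailed form is not needed.

The homogeneous part of this polarization is integrated by two quadratures, and shifts the extremal radius and mass. The inhomogeneous part could be obstructed only by a static solution of the linearized equations that is bounded at $r=a$ and preserves the boundary metric. Appendix \ref{aC} shows that there is none, so every radial equation has a Green function. The exterior solutions described there also continue the decaying tails of $k_{\mu\nu}$. The polarization corrections are shared with the extremal black hole, and they change the matching by relative order $\eta$, up to logarithms.

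The crossing time and the mass follow from Eq.~(\ref{feps}):
\begin{equation}
t_*=2\int_a^\infty\frac{dr}{f}\simeq\frac{\pi a}{\varepsilon},\qquad M-M_0\simeq-\frac{(\gamma-1)a\,\varepsilon^2}{2G},
\end{equation}
where $M_0$ is the corrected extremal mass. Inserting Eq.~(\ref{self}) gives Eq.~(\ref{main2}).

We can also display the violation of the averaged null energy condition. Take radial rays in the throat with affine parameter $dv=\cosh x\,dx$ and tangent $l^\mu$. Conservation gives $(p\sinh x)'=(\rho+p)/\cosh x-\rho\cosh x$, and the direct term has no radial null component. The average over $\Sigma$ is then
\begin{equation}
\int dv\,T_{\mu\nu}l^\mu l^\nu=2a^2\int_0^\infty dx\,\frac{\rho+p}{\cosh x}=\frac{E}{2\pi(\gamma-1)a^2}<0 .
\end{equation}
There is no conflict with the achronal version of the condition \cite{GO}. A signal can go from $y$ to $\sigma y$ along the boundary in a time of order $a\,{\rm diam}\,\Sigma$, which is much less than $t_*$.

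\section{Stability and range of validity}
\label{s7}

The homogeneous sector of the throat is Jackiw--Teitelboim gravity with dilaton $\Phi=(\gamma-1)a^2\phi/G$. Seen from large $x$, Eq.~(\ref{self}) reads $\partial_x\Phi=-E$ at $x=0$. This is the boundary condition for an end of the world brane of tension $E$.

Gao, Jafferis and Kolchmeyer \cite{GJK} derived the Hamiltonian of that system, $H=(2/\phi_b)(P^2/4+\mu e^{-L}+e^{-2L})$, where $L$ is the renormalized length and $\mu$ is here the tension. They noted that it has bound states for negative tension. In our case $\mu=E$, $\phi_b=C\equiv(\gamma-1)a^3/G$ and $\varepsilon=2ae^{-L}/C$, so that
\begin{equation}
H=\frac{P^2}{2C}+\frac{C\varepsilon^2}{2a^2}+\frac{E\varepsilon}{a}.
\label{morse}
\end{equation}
This Hamiltonian governs the zero modes omitted from Eq.~(\ref{det}).

The potential has its global minimum at $\varepsilon=-Ea/C$, with value $-E^2/2C$. This reproduces both Eq.~(\ref{self}) and the binding energy in Eq.~(\ref{main2}). It is a Morse potential in $L$, with bound levels
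\begin{equation}
H_i=-\frac{(|E|-i-\frac12)^2}{2C},\qquad i=0,1,\dots,\quad i<|E|-\tfrac12 .
\end{equation}
For large $|E|$, the spread of $\ln\varepsilon$ in the ground state is $(2|E|)^{-1/2}$. The geometry is thus sharply defined. A signal with $\tau$ energy $\omega$ replaces $E$ by $E+\omega$, so the throat stays open for $\omega\ll|E|$.

The inhomogeneous perturbations have positive energy both in the throat (Appendix \ref{aB}) and in the exterior (Appendix \ref{aC}). There is therefore no growing mode at leading order.

The limits are taken in the following order. We first choose $\Sigma$ and $\sigma$ with $|E|\gg1$, using Eq.~(\ref{large}), and then take $\eta\to0$. The relative corrections to Eq.~(\ref{main2}) are of order $1/|E|$, from the quantization of (\ref{morse}), and of order $\eta$ up to logarithms, with coefficients that depend on $\Sigma$. The curvature is of order $1/a^2$ everywhere, so higher loops and higher curvature terms are suppressed.

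\section{Summary and Conclusions}
\label{s8}

We have found static traversable wormholes whose only source is the vacuum fluctuation of the metric. There is one for each closed non-orientable hyperbolic surface with $|E|\gg1$, once $a/l_p$ is large enough. The supporting energy (\ref{main1}) is negative for every such surface, and it involves neither a WKB approximation nor a renormalization scale. This realizes Garattini's conjecture \cite{Ga} within the range of the loop expansion. It also provides, for gravitons, an eternal quotient wormhole of the kind anticipated in Ref.~\cite{FGM}.

Equation (\ref{self}) is an integrated Hamiltonian constraint, like the self-consistency equation of Ref.~\cite{Ga}, but it differs in two ways. First, it is the only condition left after the local equations have been solved. Second, it fixes the redshift $\varepsilon$ instead of the radius. The classical background is already on the verge of being traversable, so a small quantum energy suffices and $r_t/l_p$ can be arbitrarily large.

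The result has definite limits. It requires $\Lambda<0$ and a boundary $\mathbb R\times\Sigma$, and it says nothing about the asymptotically flat metric of Ref.~\cite{Ga}. It is perturbative: the exterior polarization has been estimated rather than computed, and we have not proved that the expansion approximates an exact solution. Nonlinear stability and decay by tunnelling remain to be studied.

\appendix

\section{The sum over geodesics}
\label{aA}

We derive the orientation reversing term of the Selberg trace formula in the form that we need. Write $\Sigma=\Pi\backslash H^2$ and $\Sigma/\sigma=\tilde\Pi\backslash H^2$. Then $p_u(y,\sigma y)$ is the sum of $P_u(\cosh d(y,gy))$ over the elements $g$ of $\tilde\Pi$ that are not in $\Pi$.

Each such element is $g=g_0^k$, where $k$ is positive and odd and $g_0$ is a primitive glide reflection of length $\ell$. The centralizer of $g$ is generated by $g_0$. In Fermi coordinates $dz^2+\cosh^2z\,ds^2$ about the axis, $g$ maps $(s,z)$ to $(s+k\ell,-z)$. Hence
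\begin{equation}
\cosh d(y,gy)=\cosh k\ell+2v^2,\qquad v=\cosh(k\ell/2)\sinh z .
\end{equation}
Unfolding the conjugacy class of $g$ gives an integral over the strip $0\leq s<\ell$. By Eq.~(\ref{abel}), its value is $\ell\,g_u(k\ell)/[2\cosh(k\ell/2)]$.

Each unoriented geodesic gives two classes, and $\Sigma$ covers $\Sigma/\sigma$ twice. Therefore
\begin{equation}
Z(u)=2\sum_c\sum_{k\ {\rm odd}}\frac{\ell_c\,g_u(k\ell_c)}{\cosh(k\ell_c/2)} .
\end{equation}
All terms are positive, so we may integrate term by term in Eq.~(\ref{Eheat}). The identity
\begin{equation}
\int_0^\infty\frac{du}{u^2}\,e^{-\nu^2u-L^2/4u}=\frac{4\nu}{L}K_1(\nu L),\qquad\nu^2=\tfrac94+\tfrac14,
\end{equation}
then gives Eq.~(\ref{main1}).

\section{The energy of the physical modes}
\label{aB}

Set $a=1$. The surface $\Sigma$ has no conformal Killing vectors. Outside the homogeneous sector, the gauge is therefore fixed completely by two conditions: the traceless part of $h_{AB}$ is transverse, and $h_{aA}$ is divergence free on $\Sigma$. Three families remain. We take unit normalized harmonics and quote $16\pi G$ times the quadratic Lagrangian on $AdS_2$.

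(i) The moduli $h_{AB}=\psi Q_{AB}$ have Lagrangian $-\frac14(\nabla\psi)^2$.

(ii) Let $h_{aA}=B_aV_A$, where $V$ is co-closed with Hodge eigenvalue $\lambda\geq0$. The Lagrangian is $-\frac14F_{ab}F^{ab}-\frac12(\lambda+2)B_aB^a$, with $F=dB$. On shell $B=*d\chi$, where $\chi$ is a scalar with $\mu^2=\lambda+2$.

(iii) Let $h_{ab}=(\hat H_{ab}+\frac12H\hat g_{ab})Y$ and $h_{AB}=2\psi Yq_{AB}$, where $\hat H$ is traceless and $-\nabla_\Sigma^2Y=\lambda Y$ with $\lambda>0$. The Lagrangian is
\begin{equation}
-\tfrac\lambda4\hat H_{ab}\hat H^{ab}+2\hat H^{ab}\nabla_a\nabla_b\psi+\tfrac\lambda8H^2-H(\Box-\lambda-2)\psi+2(\nabla\psi)^2 .
\end{equation}
The fields $\hat H$ and $H$ appear algebraically. We eliminate them and use $\nabla_a\nabla_b\psi\nabla^a\nabla^b\psi\simeq(\Box\psi)^2+(\nabla\psi)^2$, which holds up to a divergence. The result is
\begin{equation}
\frac{2(\lambda+2)}{\lambda}\,\psi(\Box-\lambda-2)\psi .
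\end{equation}

All three families have positive kinetic terms and $\mu^2\geq0$. Each field has frequencies $\omega=\Delta+i$, $i=0,1,\dots$, and its scalar mode functions have parity $(-1)^i$ in $x$. The quotient keeps the modes with $J=+1$. Its zero point energy is $\frac14\sum\omega(1+J)$, and the image part is $\frac14\sum J\omega$.

On the moduli and on the harmonic one-forms, $\sigma$ anticommutes with the complex structure of $\Sigma$. Its eigenvalues $\pm1$ are then equally frequent, and these modes cancel. Now let $\lambda>0$ and $Y\circ\sigma=s_YY$. Family (iii) has $J=(-1)^is_Y$. So does family (ii) with $V=*dY$, because each of the two Hodge duals contributes a minus sign.

Splitting points by a Euclidean time $s$, we find
\begin{equation}
W(s)\equiv\sum Je^{-s\omega}=\frac{\Theta(s)-e^{-3s/2}}{\cosh(s/2)},\qquad\Theta(s)=\sum_{\lambda\geq0}s_Y\,e^{-s\sqrt{\lambda+9/4}} .
\end{equation}
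Since $Z(u)=\sum_{\lambda\geq0}s_Ye^{-u\lambda}$, the Laplace representation of $e^{-s\sqrt{\lambda+9/4}}$ gives
\begin{equation}
\Theta(s)=\frac{s}{2\sqrt\pi}\int_0^\infty\frac{du}{u^{3/2}}\,e^{-s^2/4u-9u/4}Z(u).
\end{equation}
Comparison with Eq.~(\ref{Eheat}) shows that $\Theta'(0)=-4E$. The image energy of the physical modes is therefore
\begin{equation}
-\tfrac14W'(0)=E-\tfrac38 .
\end{equation}
The difference from $E$ is exactly the $\lambda=0$ term. That term belongs to the homogeneous sector, which has no propagating graviton and is absent from this sum. It is independent of $\Sigma$ and of the same order as the quantum corrections to Eq.~(\ref{morse}). Every other harmonic contributes equally in the two calculations.

\section{Perturbations of the exterior}
\label{aC}

To leading order the exterior is the extremal metric, with $6m=-2a$ and $r>a$. Let a dot denote $d/dr_*=f\,d/dr$. We use the master equations of Ref.~\cite{KI}.

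The moduli obey the massless scalar equation. Their potential energy $\int dr\,r^2f(\partial_r\psi)^2$ is positive when $\psi(\infty)=0$.

The other two families obey $-\ddot\Psi+V_\pm\Psi=\omega^2\Psi$. In Chandrasekhar's form \cite{Ch}, the potentials are
\begin{equation}
V_\pm=w^2\pm\dot w+\frac{\lambda(\lambda+2)f}{U},\qquad w=\frac{6mf}{U},\qquad U=r\left[(\lambda+2)r+6m\right].
\end{equation}

For the vector family this reduces to $V_-=f(\lambda/r^2-6m/r^3)$, which also covers $\lambda=0$. It is positive because $m<0$. A fixed boundary metric requires $\Psi(\infty)=0$, so the potential energy is positive.

For the scalar family $\lambda>0$, and so $U\geq\lambda ar>0$. In the Regge--Wheeler gauge, $h_{AB}=r^2(\dot\Psi-w\Psi+\lambda\Psi/2r)Yq_{AB}$. A fixed boundary metric thus requires $\dot\Psi=w\Psi$ at infinity, which is the Robin condition of Ref.~\cite{MP}. An integration by parts gives
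\begin{equation}
\int dr_*\,\Psi(-\ddot\Psi+V_+\Psi)=\int dr_*\left[(\dot\Psi-w\Psi)^2+\frac{\lambda(\lambda+2)f}{U}\Psi^2\right]>0 .
\end{equation}

As $r\to a$, we have $V_\pm/f\to(\lambda+2)/a^2$. In all three families the static solutions therefore behave as $(r-a)^{\Delta-1}$ or $(r-a)^{-\Delta}$, with $\Delta$ given by Eq.~(\ref{dim}). A solution of the first kind that met the condition at infinity would have zero potential energy, and so must vanish. There is thus no bounded static mode. The solution that does meet the condition at infinity is dominated in the throat by $(r-a)^{-\Delta}\propto e^{-\Delta x}$. This is the behaviour used in section \ref{s4}.

\end{document}
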